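# Variation of maximal operators of convolution type: the fractional heat kernel and counterexamples to two conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro, Finder and Sousa proved that a two-parameter family of maximal operators, joining the Poisson and Gauss kernels, is variation-diminishing. They left open the case of the fractional heat semigroup $e^{-t(-\Delta)^{\alpha/2}}$, $1<\alpha<2$. We solve this problem and extend their theorem to an infinite-dimensional family of semigroups. Among subordinate heat semigroups with densities, this family consists exactly of those whose maximal functions are subharmonic on the detachment set. We also show that the fractional heat maximal operator can increase variation when $\alpha<1/2$, and that in every dimension a generic radial decreasing kernel admits no variation bound at all. This disproves two conjectures of Carneiro and Weigt.

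## 1. Introduction

For a family of averaging operators $(T_t)_{t>0}$, put
$$f^*=\sup_{t>0}T_t|f|.$$
When $T_t$ is convolution with the dilate $\varphi_t=t^{-d}\varphi(\cdot/t)$ of a probability density on $\mathbb R^d$, we also write $M_\varphi f$ for $f^*$. We denote the centered Hardy–Littlewood operator by $M$ and the pointwise total variation by $\operatorname{Var}$.

### Previous results

Carneiro and Svaiter [CS] treated the heat and Poisson semigroups. They proved that $\operatorname{Var}f^*\le\operatorname{Var}f$ on $\mathbb R$, and that $\|\nabla f^*\|_p\le\|\nabla f\|_p$ if $d=1$ or $p\in\{2,\infty\}$.

The main theorem of Carneiro, Finder and Sousa [CFS, Theorem 1] extends this to the solution operators of $au_{tt}-bu_t+\Delta u=0$, where $a,b\ge0$. They also prove versions on the torus and the sphere. In [CFS, §1.2] they pose the problem for $e^{-t(-\Delta)^{\alpha/2}}$, $1<\alpha<2$, where their local maximum principle is unavailable.

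Later work uses other local second-order equations. Bortz, Egert and Saari [BES] proved energy contraction for the $p$-Laplace flow and for divergence-form operators. González-Riquelme [GR] treated kernels coming from the Caffarelli–Silvestre extension [CaS].

For the Hardy–Littlewood operator, Kurka [Ku] proved $\operatorname{Var}Mf\le240004\operatorname{Var}f$. Recent preprints establish $\|\nabla Mf\|_1\le C_d\|\nabla f\|_1$ in the plane [OA] and in all dimensions [Lo].

Carneiro and Weigt [CW] conjectured that every radial decreasing probability density $\varphi$ satisfies:

- $\operatorname{Var}M_\varphi f\le\operatorname{Var}f$ on $\mathbb R$ (their Conjecture 1.1);
- the analogous bound on $\mathbb R^d$ with a constant $C_d$ (their Conjecture 1.3).

They proved the first conjecture for characteristic functions $f$ and the second for radial characteristic functions. They list the Gauss and Poisson kernels as the known cases of the first. They also ask whether the bounds hold at least with a constant depending on $\varphi$.

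### New results

Consider the nonzero functions of the form
$$\psi(z)=az^2+bz+\int_0^\infty(e^{-zs}-1+zs)\,\nu(ds),\qquad z\ge0,\tag{1}$$
where $a,b\ge0$ and $\nu$ is a positive measure on $(0,\infty)$ with $\int\min(s,s^2)\,\nu(ds)<\infty$. Each is an increasing homeomorphism of $[0,\infty)$.

Throughout, $X$ is $\mathbb R^d$ or a closed connected Riemannian manifold with nonnegative Ricci curvature, such as $\mathbb T^d$ or $\mathbb S^d$.

**Theorem A.** *Let $\psi$ be as in (1), and let $T_t=e^{-t\psi^{-1}(-\Delta)}$ on $X$.*

*(a) If $\dim X=1$ and $f$ has bounded variation, then $\operatorname{Var}f^*\le\operatorname{Var}f$.*

*(b) If $\dim X=1$, $1\le p\le\infty$ and $f\in W^{1,p}(X)$, then $f^*$ is locally absolutely continuous and $\|(f^*)'\|_p\le\|f'\|_p$.*

*(c) In every dimension, if $p\in\{2,\infty\}$ and $f\in W^{1,p}(X)$, then $f^*\in W^{1,p}(X)$ and $\|\nabla f^*\|_p\le\|\nabla f\|_p$.*

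*In particular, (a)–(c) hold for $T_t=e^{-t(-\Delta)^{\alpha/2}}$ whenever $1\le\alpha\le2$.*

The case $\nu=0$ contains Theorems 1–3 of [CFS]. Their spherical Poisson operator corresponds to $\psi(z)=z^2+(d-1)z$. The fractional heat semigroup with $1<\alpha<2$ corresponds to
$$\psi(z)=z^{2/\alpha},\qquad a=b=0,\qquad \nu(ds)=\frac{s^{-1-2/\alpha}}{\Gamma(-2/\alpha)}\,ds.$$

The next theorem shows that (1) is the exact range of the subharmonicity method, and that the exponents in (c) cannot be improved.

**Theorem B.** *(i) Let $\Phi$ be an unbounded Bernstein function with $\Phi(0)=0$, and let $T_t=e^{-t\Phi(-\Delta)}$ on $\mathbb R^d$. Then $f^*$ is subharmonic in $\{f^*>f\}$ for every bounded uniformly continuous $f\ge0$ if and only if $\Phi^{-1}$ has the form (1).*

*(ii) Let $T_t=e^{t\Delta}$ on $\mathbb R^d$, $d\ge2$. For every $p\in[1,\infty)\setminus\{2\}$ there is a compactly supported Lipschitz $f\ge0$ with $\|\nabla f^*\|_p>\|\nabla f\|_p$.*

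For small $\alpha$, the variation inequality itself fails.

**Theorem C.** *Let $0<\alpha<1/2$ and $T_t=e^{-t(-\Delta)^{\alpha/2}}$ on $\mathbb R$. There is a compactly supported Lipschitz $f\ge0$ with $\operatorname{Var}f^*>\operatorname{Var}f$.*

These kernels are the dilates of one smooth, even, decreasing density, so Conjecture 1.1 of [CW] is false.

For general kernels the failure is much stronger. Let $\mathcal K_d$ be the set of radial nonincreasing probability densities $\varphi\le1$ on $\mathbb R^d$. It is a complete metric space in the $L^1$ distance. Define
$$\mathcal N(\varphi)=\sup_f\frac{\|\nabla M_\varphi f\|_1}{\|\nabla f\|_1},$$
where the supremum is over nonzero, compactly supported Lipschitz $f\ge0$.

**Theorem D.** *For every $d\ge1$, the set $\{\varphi:\mathcal N(\varphi)=\infty\}$ is a dense $G_\delta$ in $\mathcal K_d$.*

Thus Conjecture 1.3 of [CW] fails in every dimension, even if its constant may depend on $\varphi$.

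We do not settle the variation inequality for $1/2\le\alpha<1$, nor the sharp constant for $M$.

## 2. Proof of Theorem A

The idea is to move the nonlocality from space to time. The function $u=T_tf$ formally solves
$$\Delta u+\psi(-\partial_t)u=0,$$
and $\psi(-\partial_t)$ is nonpositive at a *global* maximum in $t$. A maximal function supplies exactly such a maximum.

The strategy of deducing gradient bounds from subharmonicity is due to [CS]. The correspondence between $\psi$ and $\psi^{-1}$ is classical in the theory of Lévy processes with one-sided jumps [Be, Chapter VII].

### 2.1. A maximum principle in time

Let $(\eta_t)_{t>0}$ be probability measures on $(0,\infty)$, and put
$$T_t=\int e^{s\Delta}\,\eta_t(ds),\qquad m(t,\lambda)=\int e^{-s\lambda}\,\eta_t(ds).$$
Assume that, for each $\lambda>0$, the function $m(\cdot,\lambda)$ extends continuously to $[0,\infty]$ with $m(0,\lambda)=1$ and $m(\infty,\lambda)=0$. Set $m(\cdot,0)\equiv1$.

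We use the following standard facts.

- The operators $T_t$ are positive, preserve constants and do not increase Lipschitz constants, because the heat semigroup on $X$ has these properties.
- As $t\to0$, $T_tf\to f$ at every continuity point of a bounded $f$.
- The sublinear map $f\mapsto f^*$ is bounded on $L^p$ for $p>1$, by the maximal theorem for the heat semigroup [St, Chapter III].
- On $\mathbb R^d$ the kernel of $T_t$ is radial and decreasing, so $f^*\le Mf$.
- If $0\le f_n\uparrow f$, then $f_n^*\uparrow f^*$.

We will prove (a)–(c) for every such family that satisfies the following condition.

> **(MP)** If a finite real sum $h(t)=\sum_kc_km(t,\lambda_k)$, with $\lambda_k\ge0$, attains its maximum over $[0,\infty]$ at $\tau\in(0,\infty)$, then $\sum_kc_k\lambda_km(\tau,\lambda_k)\le0$.

**Lemma 1.** *If $\psi$ is as in (1), then $m(t,\lambda)=e^{-t\psi^{-1}(\lambda)}$ is of the above form and satisfies (MP).*

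*Proof.* Put $\Phi=\psi^{-1}$. On $(0,\infty)$ the function
$$\psi'(z)=b+2az+\int(1-e^{-zs})\,s\,\nu(ds)$$
is a positive Bernstein function, so $1/\psi'$ is completely monotone. Since $\Phi'=(1/\psi')\circ\Phi$, Faà di Bruno's formula and induction give $(-1)^n\Phi^{(n+1)}\ge0$ for all $n\ge0$.

Thus $\Phi$ is a Bernstein function with $\Phi(0)=0$, and $e^{-t\Phi}$ is the Laplace transform of a probability measure [SSV, Chapters 1 and 3]. This measure has no atom at $0$ because $\Phi$ is unbounded. The required limits in $t$ are clear.

Now let $h(t)=\sum_kc_ke^{-tz_k}$ with $\lambda_k=\psi(z_k)$. By (1),
$$\sum_kc_k\lambda_ke^{-\tau z_k}=ah''(\tau)-bh'(\tau)+\int_0^\infty\big(h(\tau+s)-h(\tau)-sh'(\tau)\big)\,\nu(ds).$$
At a global maximum $\tau\in(0,\infty)$ we have $h'(\tau)=0$, $h''(\tau)\le0$ and $h(\tau+s)\le h(\tau)$. So the right side is nonpositive. ∎

### 2.2. Subharmonicity

Recall that a continuous function $v$ satisfies $\Delta v\ge0$ in the sense of distributions if and only if it obeys the comparison principle with harmonic functions on small balls. We then call $v$ subharmonic.

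**Proposition 2.** *Assume (MP), and let $f\ge0$ be bounded and uniformly continuous on $X$. Then $f^*$ is continuous, $f^*\ge f$, and $f^*$ is subharmonic in $\{f^*>f\}$.*

*Proof.* The conclusion is stable when $f_n\to f$ and $f_n^*\to f^*$ locally uniformly. Indeed, every compact subset of $\{f^*>f\}$ then lies in $\{f_n^*>f_n\}$ for large $n$.

*Compact $X$.* We work with the signed operator $Sf=\sup_tT_tf$, which satisfies $\|Sf-Sg\|_\infty\le\|f-g\|_\infty$. By density and the same stability, we may assume that $f=\sum_kf_k$ is a finite sum of real eigenfunctions, with $-\Delta f_k=\lambda_kf_k$. Then
$$u(x,t)=\sum_km(t,\lambda_k)f_k(x)$$
is continuous on $X\times[0,\infty]$, and $v=Sf=\max_{t\in[0,\infty]}u(\cdot,t)$ is continuous.

Suppose $v(x)>f(x)$, and let $\tau$ maximize $u(x,\cdot)$. Then $\tau>0$, and
$$\Delta u(x,\tau)=-\sum_k\lambda_km(\tau,\lambda_k)f_k(x)\ge0.\tag{2}$$
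For $\tau<\infty$ this is (MP). For $\tau=\infty$ every term vanishes.

We finish with a barrier argument, as in [Ca]. Let $B$ be a small ball with closure in $\{v>f\}$. Let $H\in C(\overline B)$ be harmonic in $B$ with $H\ge v$ on $\partial B$. Let $\rho$ be smooth on $\overline B$ with $\Delta\rho>0$, and let $\varepsilon>0$.

If $v-H+\varepsilon\rho$ had an interior maximum at $x$, so would $u(\cdot,\tau)-H+\varepsilon\rho$, with $\tau$ as above. By (2), the latter function has positive Laplacian at $x$, which is impossible. Letting $\varepsilon\to0$ gives $v\le H$ in $B$.

*The case $X=\mathbb R^d$.* The function $f^*$ inherits the modulus of continuity of $f$.

Suppose first that $f$ has compact support, and put $f_L=\sum_{k\in\mathbb Z^d}f(\cdot+Lk)$. The compact case applies to $f_L$ on $\mathbb R^d/L\mathbb Z^d$. For $x$ in a fixed bounded set and $L$ large, the ball $B(x,r)$ meets the support of $f_L-f$ only if $r\ge L/2$. In that case it meets at most $C_d(r/L)^d$ of the translates. Hence
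$$0\le f_L^*(x)-f^*(x)\le M(f_L-f)(x)\le C_dL^{-d}\|f\|_1,$$
and stability gives the conclusion.

For general $f$, take compactly supported continuous functions $0\le f_n\uparrow f$. By Dini's theorem, both $f_n\to f$ and $f_n^*\to f^*$ locally uniformly. ∎

### 2.3. The inequalities

Replacing $f$ by $|f|$, we assume $f\ge0$. The case $p=\infty$ holds because a supremum of functions with a common Lipschitz bound has that bound.

**Compactly supported Lipschitz data.** Put $v=f^*$. This function is Lipschitz, and on $\mathbb R^d$ it tends to zero at infinity. For $\varepsilon>0$ set
$$w=(v-f-\varepsilon)_+,\qquad A_\varepsilon=\{w>0\}.$$
Then $w$ has compact support in $\{v>f\}$, so Proposition 2 gives $\int\nabla v\cdot\nabla w\le0$. Since $\nabla f=\nabla v-\nabla w$ a.e. on $A_\varepsilon$, we obtain
$$\int_{A_\varepsilon}|\nabla v|^p\le\int_{A_\varepsilon}|\nabla f|^p\tag{3}$$
for $p=2$.

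If $\dim X=1$, then (3) holds for all $1\le p<\infty$. To see this, note that each component $I$ of $A_\varepsilon$ is a bounded interval on which $v$ is convex and at whose endpoints $w$ vanishes. On a circle, $I$ is a proper arc because $v=f$ at a maximum point of $f$. The function $\theta=p|v'|^{p-1}\operatorname{sgn}v'$ is bounded and nondecreasing on $I$. By convexity of $|\cdot|^p$,
$$\int_I\big(|f'|^p-|v'|^p\big)\ge-\int_I\theta\,w'=\int_Iw\,d\theta\ge0.$$

Now let $\varepsilon\to0$ in (3). Since $\nabla v=\nabla f$ a.e. on $\{v=f\}$, we get $\|\nabla v\|_p\le\|\nabla f\|_p$ in all these cases.

**Sobolev data, $1<p<\infty$.** Approximate $f$ in $W^{1,p}$ by compactly supported Lipschitz functions $f_n\ge0$. Then $f_n^*\to f^*$ in $L^p$. Weak lower semicontinuity proves (c), and proves (b) for these $p$. In dimension one, Proposition 2 shows that $f^*$ is the continuous representative.

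**Proof of (a).** First let $f$ be compactly supported or periodic. Put $f_\delta=f*(2\delta)^{-1}\mathbf 1_{[-\delta,\delta]}$. This function is Lipschitz, so
$$\operatorname{Var}f_\delta^*\le\operatorname{Var}f_\delta\le\operatorname{Var}f.$$
Fix $x$, and put $e(y)=\frac12(f(x+y)+f(x-y))$. Since all the kernels are even,
$$|f_\delta^*(x)-f^*(x)|\le M(e_\delta-e)(0).$$
The right side tends to zero with $\delta$. For small radii this follows because $e$ has a limit at $0$. For the other radii it follows because $e_\delta\to e$ in $L^1$ (of a period, in the periodic case). Thus $f_\delta^*\to f^*$ everywhere, and (a) follows.

For general $f$ on $\mathbb R$, apply this to $f\mathbf 1_{[-R,R]}$, whose maximal function vanishes at infinity, and let $R\to\infty$. For any $x_0<\dots<x_n$ we obtain
$$f^*(x_0)+\sum_{j=1}^n|f^*(x_j)-f^*(x_{j-1})|+f^*(x_n)\le\operatorname{Var}f+f(-\infty)+f(+\infty).$$
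Enlarge the partition so that its endpoints tend to $\pm\infty$ through continuity points of $f$, where $f^*\ge f$. This proves (a).

**The case $p=1$ of (b).** Here $f^*$ is continuous and has bounded variation. It is locally Lipschitz on $\{f^*>f\}$ by convexity, and elsewhere it equals the absolutely continuous function $f$. Hence it maps null sets to null sets. By the Banach–Zarecki theorem it is locally absolutely continuous, and (a) gives the bound. Theorem A is proved. ∎

**Remark.** Condition (MP) does not require a semigroup. Conclusions (a)–(c) therefore also hold for the following two families.

1. The dilates of $c(1+|x|^2)^{-d/2-\gamma}$, for any $\gamma>0$. Here
$$m=\frac1{\Gamma(\gamma)}\int_0^\infty r^{\gamma-1}e^{-r-t\lambda/r}\,dr,\qquad \lambda m=tm_{tt}+(1-\gamma)m_t.$$
This is the local equation of [CaS], and part of this range appears in [GR].

2. The Bessel kernels, with $m=(1+t\lambda)^{-\gamma}$ and $\gamma\ge1$. These include the dilates of $\frac12e^{-|x|}$ on $\mathbb R$. Here
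$$t\lambda\,m(t,\lambda)=\int_{[0,1]}\big(m(st,\lambda)-m(t,\lambda)\big)\,\pi(ds),$$
with $\pi(ds)=(\gamma-1)s^{\gamma-2}ds$ for $\gamma>1$ and $\pi=\delta_0$ for $\gamma=1$.

## 3. Proof of Theorem B

### Part (i)

Sufficiency follows from Lemma 1 and Proposition 2. For necessity put $\psi=\Phi^{-1}$. It is an increasing homeomorphism of $[0,\infty)$, smooth on $(0,\infty)$.

Fix $z,\delta,\tau,\varepsilon>0$ and an integer $n\ge0$. Consider
$$h(t)=-e^{-zt}\big(1-e^{-\delta(t-\tau)}\big)^2(1-e^{-\delta t})^n-\varepsilon\big(1-e^{-(t-\tau)}\big)^2=\sum_kc_ke^{-tz_k}.$$
Its only maximum point on $[0,\infty]$ is $\tau$. Let
$$u(x,t)=C+\sum_kc_ke^{-tz_k}\cos\big(\sqrt{\psi(z_k)}\,x_1\big),$$
with $C$ so large that $f=u(\cdot,0)\ge0$. Then $u(\cdot,t)=T_tf$ and $f^*(0)>f(0)$.

Suppose that $\sum_kc_k\psi(z_k)e^{-\tau z_k}>0$. Then $\partial_1^2u<0$ near $(0,\tau)$. For small $x$, every maximizer $t$ of $u(x,\cdot)$ is close to $\tau$. As $u$ is even in $x_1$,
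$$f^*(x)=u(x,t)<u(0,t)\le f^*(0)\qquad\text{for small $x$ with }x_1\ne0.$$
This contradicts the sub-mean-value inequality. Hence $\sum_kc_k\psi(z_k)e^{-\tau z_k}\le0$.

Letting $\varepsilon,\tau\to0$ yields
$$\sum_{j=0}^{n+2}(-1)^j\binom{n+2}{j}\psi(z+j\delta)\ge0.$$
Divide by $\delta^{n+2}$ and let $\delta\to0$. We find that $\psi''$ is completely monotone. By Bernstein's theorem, $\psi''(z)=\int_{[0,\infty)}e^{-zs}\mu(ds)$ for a positive measure $\mu$.

Since $\psi$ is convex and increasing, $b=\psi'(0+)$ is finite and nonnegative. Integrating twice gives (1), with $a=\mu(\{0\})/2$ and $\nu=s^{-2}\mu|_{(0,\infty)}$. The finiteness of $\psi(1)$ gives the integrability condition on $\nu$. ∎

### Part (ii)

*The case $d=2$, $1\le p<2$.* Put $\gamma=2/p-1$ and $k(x)=|x|^{-\gamma}$. Since $\Delta k>0$ away from the origin, there are $\tau>0$ and $c>1$ such that $e^{\tau\Delta}k>c$ on the unit circle. By monotone convergence, the same holds for $k_A=(\min(A^\gamma,k)-A^{-\gamma})_+$ for some large $A$.

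Let $f_R=(\min(1,k)-R^{-\gamma})_+$. For $A\le r\le R/A$ we have $r^\gamma f_R(r\,\cdot)\ge k_A$. Hence $f_R^*\ge ck$ on $\{A\le|x|\le R/A\}$. Hardy's inequality gives
$$\|\nabla f_R^*\|_p^p\ge\gamma^p\int\frac{(f_R^*)^p}{|x|^p}\,dx\ge2\pi\gamma^pc^p\log(R/A^2).$$
For large $R$ this exceeds $\|\nabla f_R\|_p^p=2\pi\gamma^p\log R$.

*The case $d=2$, $2<p<\infty$.* Write $\zeta=x_1+ix_2$ and put $f_0=\min(1,-\log|\zeta^2-1|)$. This function is superharmonic and Lipschitz, and $\nabla f_0\in L^p$. Near $0$ it is harmonic and equals $x_1^2-x_2^2+O(|x|^4)$.

Consequently there is a small closed disc $B$, centered at a point $(0,x_2)$ with small $x_2>0$, on which $f_0$ is harmonic, $\nabla f_0\neq0$, and
$$\Delta_pf_0:=\operatorname{div}(|\nabla f_0|^{p-2}\nabla f_0)=(p-2)|\nabla f_0|^{p-4}\langle D^2f_0\nabla f_0,\nabla f_0\rangle<0.$$
Let $f=f_0-\phi$, where $\phi\ge0$ is smooth, nonzero and supported in the interior of $B$. Take $\phi$ so small in $C^2$ that $\Delta_pf<0$ on $B$.

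Put $Sf=\sup_te^{t\Delta}f$. Then $f\le Sf\le f_0$, so $w=Sf-f$ is nonnegative, Lipschitz and supported in $B$. It is not identically zero, because $\Delta f=-\Delta\phi>0$ somewhere in $B$. By convexity,
$$\|\nabla Sf\|_p^p-\|\nabla f\|_p^p\ge-p\int w\,\Delta_pf>0.$$

Finally, let $f_N=(f+N)_+$, which has compact support. Then $f_N^*-N=S(\max(f,-N))\to Sf$ pointwise. Indeed, fix $x$ and $N_0>-f(x)$. Since $e^{t\Delta}\max(f,-N_0)(x)\to-N_0$ as $t\to\infty$, only a fixed bounded range of $t$ matters for $N\ge N_0$, and Dini's theorem applies on that range. By lower semicontinuity, for large $N$,
$$\|\nabla f_N^*\|_p>\|\nabla f\|_p\ge\|\nabla f_N\|_p.$$

*The case $d>2$.* Take a planar example $g$ and a nonzero $0\le\chi\in C_c^\infty(\mathbb R^{d-2})$. Put $f_R(x,y)=g(x)\chi(y/R)$. Since $\|e^{t\Delta}g\|_\infty\to0$ as $t\to\infty$, we have $f_R^*(x,Ry)\to g^*(x)\chi(y)$ uniformly. Therefore
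$$\liminf_{R\to\infty}R^{2-d}\|\nabla f_R^*\|_p^p\ge\|\nabla g^*\|_p^p\|\chi\|_p^p>\|\nabla g\|_p^p\|\chi\|_p^p=\lim_{R\to\infty}R^{2-d}\|\nabla f_R\|_p^p.\qquad∎$$

## 4. Proof of Theorem C

Let $p_t$ be the kernel of $T_t$. It is smooth, even and decreasing on $[0,\infty)$. It satisfies $p_t(x)=t^{-1/\alpha}p_1(t^{-1/\alpha}x)$ and $p_1''(0)<0$. We also use the classical bound [BG]
$$p_t(x)\le Ct|x|^{-1-\alpha}.\tag{4}$$

We start with two bumps, whose average at a large time $\tau$ has a maximum between them. We then add a monotone function that suppresses all times except those near $0$ and $\tau$. This creates a third bump in the maximal function while hardly raising its minima.

**Step 1: a penalty in time.** Let $g(x)=\big(1-2\big||x|-2\big|\big)_+$, so that $\operatorname{Var}g=4$. By (4),
$$G(t):=\max_{x\in\{-1,1,3\}}T_tg(x)\le C_0\min(t,1).$$
Fix $\tau$ so large that $p_\tau$ is strictly concave on $[-6,6]$. Then $T_\tau g$ is even and strictly concave on $[-3,3]$. We may therefore choose $c',c$ with
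$$G(\tau)/\tau<c'<c<T_\tau g(0)/\tau.$$
Put $\kappa=T_\tau g(0)-c\tau>0$. Choose $r\in(0,\tau)$ such that $G(t)<c't$ on $[\tau-r,\tau+r]$. For $0<\delta\le1$ define
$$Q(s)=-cs-2C_0r^{-2}s(s-\tau)^2,\qquad s_\delta(t)=\frac{1-e^{-\delta t}}{\delta}.$$
Note that $s_\delta(t)\ge\frac12\min(t,1/\delta)$.

We claim that, for all small $\delta$,
$$G(t)+Q(s_\delta(t))\le-(c-c')s_\delta(t)\qquad\text{for all }t>0.\tag{5}$$
If $|s_\delta(t)-\tau|\ge r$, this follows from $G(t)\le2C_0s_\delta(t)$. In the remaining case $G(t)\le c's_\delta(t)$ for small $\delta$, because the inverse function of $s_\delta$ converges uniformly to the identity on $[\tau-r,\tau+r]$. This proves (5).

**Step 2: realizing the penalty by a monotone function.** From now on, constants $C$ are independent of $\delta$ and $t$. Since $Q$ is a cubic with $Q(0)=0$,
$$Q(s_\delta(t))=\sum_{j=0}^3A_je^{-j\delta t},\qquad|A_j|\le C\delta^{-3},\qquad\sum_{j=0}^3A_j=0.$$
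Put $\omega=\delta^{1/\alpha}$ and $N=\delta^{-4}/\omega$. Using the cutoff $\chi_N=N^{-1}\int_N^{2N}\mathbf 1_{[-\rho,\rho]}\,d\rho$, define the even function
$$E(x)=A_0+\chi_N(x)\sum_{j=1}^3A_j\cos(j^{1/\alpha}\omega x).$$

Without the cutoff, $T_tE(0)$ would equal $Q(s_\delta(t))$. By the second mean value theorem, for $\rho,\theta>0$,
$$\Big|\int_{|x|>\rho}p_t(x)\cos(\theta x)\,dx\Big|\le\frac{4p_t(\rho)}\theta\le\frac2{\rho\theta}.$$
This proves the first of the following estimates. The second follows by differentiation.
$$|T_tE(0)-Q(s_\delta(t))|\le C\delta,\qquad|E'(x)|\le C\delta^{-3}\omega\min(\omega|x|,1).$$

Now set
$$F(x)=E(x)+\int_0^x|E'(y)|\,dy.$$
The function $F$ is Lipschitz, nondecreasing, and constant on each component of $\{|x|\ge2N\}$. Since $F-E$ is odd, $T_tF(0)=T_tE(0)$.

By (4) and $\alpha<1$,
$$\int\min(\omega|z|,1)\,p_t(z)\,dz\le C\min(\omega^\alpha t,1)\le C\delta s_\delta(t).$$
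Hence, for $|x|\le3$,
$$0\le(T_tF)'(x)\le C\delta^{-3}\omega\big(\omega+\delta s_\delta(t)\big)\le C\delta^{1/\alpha-2}\big(1+s_\delta(t)\big).$$
It follows that
$$|T_tF(x)-Q(s_\delta(t))|\le\varepsilon\big(1+s_\delta(t)\big)\qquad(|x|\le3,\ t\ge0),\tag{6}$$
where $\varepsilon=C(\delta+\delta^{1/\alpha-2})$. Because $\alpha<1/2$, we have $\varepsilon\to0$ as $\delta\to0$.

**Step 3: the example.** By (5) and (6), we can fix $\delta$ so small that $5\varepsilon<\kappa/2$, $2N>3$, and

- $T_t(g+F)(x)\le\varepsilon$ for $x\in\{-1,1,3\}$ and all $t>0$;
- $(g+F)(\pm2)\ge1-\varepsilon$;
- $T_\tau(g+F)(0)>\kappa/2$.

Put $D=-F(-2N)$ and $H=F(2N)+D$. For $L\ge2N$ let
$$f=g+(F+D)\chi_L.$$
The second summand rises from $0$ to $H$ and then falls to $0$. Thus $f$ is nonnegative, Lipschitz and compactly supported, and $\operatorname{Var}f\le4+2H$.

Since $f\le g+F+D$, we have $f^*\le D+\varepsilon$ at the points $-1,1,3$. For large $L$, monotone convergence gives $f^*(0)>D+\kappa/2$. Since $f^*\ge f$, we also have $f^*(\pm2)\ge D+1-\varepsilon$ and $f^*(2N)\ge H$. As $f^*$ vanishes at infinity,
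$$\begin{aligned}\tfrac12\operatorname{Var}f^*&\ge f^*(-2)-f^*(-1)+f^*(0)-f^*(1)+f^*(2)-f^*(3)+f^*(2N)\\&\ge2+H+\kappa/2-5\varepsilon>\tfrac12\operatorname{Var}f.\qquad∎\end{aligned}$$

## 5. Proof of Theorem D

Let $B_r=B(0,r)$ and $\beta_r=\mathbf 1_{B_r}/|B_r|$. A *step kernel* is a finite convex combination of the functions $\beta_r$.

**Proposition 3.** *For every step kernel $\sigma$ and every $w\in(0,1)$,*
$$\lim_{L\to\infty}\mathcal N\big((1-w)\sigma+w\beta_L\big)=\infty.$$

*Proof.* Write $\varphi=(1-w)\sigma+w\beta_L$. The wide part of $\varphi$ will force the supremum to select a prescribed finite set of radii. The cost of this selection is then shared among many copies of one small bump.

Since $\mathcal N$ is dilation invariant, we may assume that the radii occurring in $\sigma$ are $\rho_1<\dots<\rho_k=1$.

**Step 1: restricted radii give logarithmic growth.** Fix a radial Lipschitz function $g$ supported in $\overline{B_1}$ such that $|g|\le1$, $\int g=0$, and $g>0$ on $\{1/2<|y|<1\}$. Fix $D>2k(1+2/\rho_1)$. For an integer $N\ge2$ put
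$$R=\{D,2D,\dots,ND\},\qquad v=\max_{r\in R}\sigma_r*g,\qquad B=B_{(N+1)D}.$$
In this step, $c$ denotes positive constants independent of $n$ and $N$.

Let $r=nD\in R$ and $|x|=r+1/2$. The ball $B(x,r)$ misses $B_{1/2}$ and contains $B(3x/(4|x|),1/4)$. Therefore $v(x)\ge cn^{-d}$.

An interval of length $D+2$ contains at most $k(1+2/\rho_1)$ of the numbers $\rho_ir$, with $1\le i\le k$ and $r\in R$. By the choice of $D$, some $s_n\in(nD,(n+1)D)$ has distance greater than $1$ from all these numbers. If $|x|=s_n$, each ball $B(x,\rho_ir)$ either contains $B_1$ or misses it. Hence $v(x)=0$.

Integrating along rays, the annulus $\{nD<|x|<(n+1)D\}$ contributes at least $c/n$ to $\int|\nabla v|$. Thus
$$\int_B|\nabla v|\ge c\log N.\tag{7}$$

**Step 2: selecting the radii.** Choose $h\in C_c^\infty((0,\infty))$ with $0\le h\le1$ and $\{h=1\}=R$. Let $\chi\in C_c^\infty(\mathbb R^d)$ satisfy $0\le\chi\le1$ and equal $1$ on a centered ball containing the support of $h(|\cdot|)$. Put
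$$F(y)=h(|y|)+\frac{|y|}d\,h'(|y|)+\Lambda\chi(y),$$
with $\Lambda\ge1/w$ so large that $F\ge0$.

The sum of the first two terms has average $h(r)$ over $B_r$. Hence $\beta_r*F(0)\le\Lambda+h(r)$, with equality on $R$. Also $F=\Lambda$ near $0$.

Let $F_L=F(\cdot/L)$. Then
$$\varphi_r*F_L(0)=(1-w)\,\sigma_{r/L}*F(0)+w\,\beta_r*F(0).$$
For large $L$ and $r\le\sqrt L$, the first term equals $(1-w)\Lambda$. For $r>\sqrt L$, the sum is at most
$$(1-w)(\Lambda+1)+o(1)\le\Lambda-w+o(1).$$
Consequently, for large $L$,
$$\varphi_r*F_L(0)\le\Lambda+wh(r)\quad\text{for all }r>0,\ \text{with equality on }R.\tag{8}$$

**Step 3: many copies.** By (7) and lower semicontinuity of variation, there is $\varepsilon>0$ with the following property. If a Lipschitz function $V$ is uniformly within $2\varepsilon$ of $(1-w)v$ on $B$, then
$$\int_B|\nabla V|\ge\tfrac c2(1-w)\log N.$$

Choose an open neighborhood $U\subset[1,(N+1)D]$ of $R$ such that $\sigma_r*g\le v+\varepsilon$ for all $r\in U$. Choose $K\ge1$ such that $Kw(1-h)\ge2$ outside $U$. None of these choices depends on $L$.

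Let $Z$ be the set of points of the lattice $3(N+1)D\,\mathbb Z^d$ in the ball $B_{L/\log L}$. Define
$$g_L=\sum_{z\in Z}g(\cdot-z),\qquad f=KF_L+g_L.$$
Then $|g_L|\le1$, and $f\ge0$ for large $L$. As $L\to\infty$, the following hold uniformly in $z\in Z$, $x\in B$ and the indicated $r$.

- For all $r>0$, we have $\varphi_r*F_L(z+x)=\varphi_r*F_L(0)+o(1)$. This is because $F_L$ has Lipschitz constant $O(1/L)$.
- For $r\in U$, we have $\varphi_r*g_L(z+x)=(1-w)\,\sigma_r*g(x)+o(1)$. This is because $B(z+x,r)$ meets no other copy of $g$, and $\|g_L\|_1=o(L^d)$.
- For $r\notin U$, we have $\varphi_r*f(z+x)\le K(\Lambda+w)-1+o(1)$. This follows from (8) and the choice of $K$.

Combine these with (8) and the bound $v\ge-1$. For large $L$ we get
$$\big|M_\varphi f(z+x)-K(\Lambda+w)-(1-w)v(x)\big|\le2\varepsilon\qquad(z\in Z,\ x\in B).$$
The balls $z+B$ are disjoint, so
$$\mathcal N(\varphi)\ge\frac{\#Z\cdot\frac c2(1-w)\log N}{KL^{d-1}\|\nabla F\|_1+\#Z\,\|\nabla g\|_1}.$$
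Since $\#Z/L^{d-1}\to\infty$, it follows that
$$\liminf_{L\to\infty}\mathcal N(\varphi)\ge\frac{c(1-w)\log N}{2\|\nabla g\|_1}.$$
As $N$ is arbitrary, the proposition follows. ∎

*Proof of Theorem D.* We have
$$\|M_\varphi f-M_{\tilde\varphi}f\|_\infty\le\|\varphi-\tilde\varphi\|_1\|f\|_\infty.$$
Hence $\mathcal N$ is lower semicontinuous on $\mathcal K_d$, and each set $\{\mathcal N>n\}$ is open.

Step kernels belonging to $\mathcal K_d$ are dense in it: approximate $\varphi$ from below by a radial nonincreasing step function, and stretch that function slightly to restore mass one. For such a step kernel $\sigma$ and large $L$, the kernel $(1-w)\sigma+w\beta_L$ lies in $\mathcal K_d$ and is within $2w$ of $\sigma$.

By Proposition 3, each set $\{\mathcal N>n\}$ is therefore dense. Baire's theorem completes the proof. ∎

## References

[Be] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

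[BG] R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, *Trans. Amer. Math. Soc.* 95 (1960).

[BES] S. Bortz, M. Egert and O. Saari, Sobolev contractivity of gradient flow maximal functions, arXiv:1910.13150.

[CaS] L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, *Comm. Partial Differential Equations* 32 (2007).

[Ca] E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, *Duke Math. J.* 25 (1958).

[CFS] E. Carneiro, R. Finder and M. Sousa, On the variation of maximal operators of convolution type II, *Rev. Mat. Iberoam.* 34 (2018), 739–766; arXiv:1512.02715.

[CS] E. Carneiro and B. F. Svaiter, On the variation of maximal operators of convolution type, *J. Funct. Anal.* 265 (2013); arXiv:1309.1529.

[CW] E. Carneiro and J. Weigt, On the variation and asymptotics of maximal functions, arXiv:2610.18544.

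[GR] C. González-Riquelme, On the continuity of maximal operators of convolution type at the derivative level, *Israel J. Math.* (2023).

[Ku] O. Kurka, On the variation of the Hardy–Littlewood maximal function, *Ann. Acad. Sci. Fenn. Math.* 40 (2015).

[Lo] Z. Long, Endpoint gradient bounds for centered convex maximal operators and probability kernels, arXiv:2610.35760.

[OA] OpenAI, An endpoint gradient bound for the centered disk maximal operator, preprint, 2026, github.com/openai/math.

[SSV] R. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., De Gruyter, 2012.

[St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.
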